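\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K_\ep}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\ee}{\mathsf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Melnikov chaos for smooth and piecewise-smooth planar systems:\\ optimal loop time, uniqueness and topological entropy}
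\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a planar system $\dot x=f(x)+\ep g(t,x,\ep)$ which for $\ep=0$ has a loop homoclinic to a saddle. The field $f$ may jump across a curve through the saddle, provided there is no sliding. Let $\Th=\Sb|\ln\ep|$, where $\Sb$ is an explicit function of the eigenvalues at the saddle.

We show that loops can be prescribed at will at sign changes of the Melnikov function which are at least $\Th+O(1)$ apart, and that this threshold is optimal. If the zeros are non-degenerate, each sequence of symbols is followed by exactly one solution, which gives a conjugacy with the Bernoulli shift. This proves conjectures of Calamai, Franca and Posp\'\i\v sil.

If the system is periodic and piecewise analytic, and the Melnikov function has $Z>0$ zeros per period, all simple, then the topological entropy of the whole dynamics near the loop is
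$$\frac{\ln\Th-\ln\ln\Th+\ln Z+o(1)}{\Th}.$$
For $C^\infty$ perturbations the entropy may instead decay arbitrarily slowly.
\end{abstract}

\noindent{\bf Keywords:} Melnikov theory, piecewise-smooth systems, homoclinic trajectories, topological entropy.

\noindent{\bf 2020 AMS Subject Classification:} 34A36, 34C37, 37B40, 37C60, 37G20.

\section{Introduction}
We study how quickly a perturbed planar system can repeat its excursions along a homoclinic loop, and how many different motions result. To describe the problem, take first a smooth system
\begin{equation}\label{S}\tag{S}
\dot x=f(x)+\ep g(t,x,\ep),\qquad x\in\Om\subset\R^2,
\end{equation}
with a saddle at the origin and, for $\ep=0$, a homoclinic trajectory $\ga$. Suppose that $g$ is periodic in $t$ and that the Melnikov function $\MM$ has a simple zero. Cut the time axis into sufficiently long intervals. Then one can prescribe, for each interval, whether a solution runs along $\ga$ or waits near the origin \cite{Me,Pa}. Degenerate zeros and crossings are treated in \cite{BF02,BW}.

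Battelli and Fe\v ckan \cite{BF11} extended the theory to piecewise-smooth systems
\begin{equation}\label{PS}\tag{PS}
\dot x=f^\pm(x)+\ep g(t,x,\ep),\qquad x\in\Om^\pm=\{x\in\Om\mid \pm G(x)>0\},
\end{equation}
whose saddle is off the curve $\Om^0=\{G=0\}$. The recent Birkhoff--Smale theorem of Buzzi, Santana and Silva \cite{BSS} has the same restriction. When the saddle lies on $\Om^0$, sliding may prevent chaos \cite{FP}.

For a saddle on $\Om^0$ without sliding, Calamai, Franca and Posp\'\i\v sil used their estimates in \cite{CFP0} to construct trajectories chaotic in the future or in the past \cite{CFP1}, and then in both directions \cite{CFP2}. These are the results closest to ours. With the constants of \eqref{const} and $\Th=\Sb|\ln\ep|$, they require consecutive loops to be at least $6\Th/\underline\sigma$ apart, which is $12\Th$ or more for \eqref{S}. They obtain a semi-conjugacy with the Bernoulli shift. In \cite{CFP1} it is conjectured that non-degenerate zeros give just one point of the transversal for each sequence, that each sequence is realized by a manifold of initial conditions, and that the entropy is positive.

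Our contributions are the following.
\begin{description}
\item[1] The distance $\Th+O(1)$ between loops suffices, for one-sided and two-sided patterns alike, and it cannot be reduced. We also find the optimal range for the $O(\ep)$ estimates of \cite{CFP1}.
\item[2] We prove the first two conjectures, for data of class $C^r$ with any $r>1$, and obtain a conjugacy. We prove the third when the sign changes of $\MM$ have bounded gaps.
\item[3] For analytic periodic systems we determine the entropy of \emph{all} the solutions near the loop, up to $o(1/\Th)$ when the zeros of $\MM$ are simple. We know of no earlier formula of this kind, even for \eqref{S}.
\end{description}

We describe a loop by its initial and final times, an idea which goes back to Shilnikov \cite{Sh}. The system then becomes the scalar recurrence \eqref{rec}. This is an exact form of the separatrix map \cite{TZ,WO}, and we solve it in the spirit of the anti-integrable limit \cite{AA}. Lower bounds for the entropy of smooth tangles, of the same combinatorial nature as ours, are due to Rom-Kedar \cite{RK}. The main new point in item 3 is the upper bound, which has to allow for secondary tangencies. Its proof adapts Gromov's volume argument for holomorphic maps \cite{Gr}, with an integration by parts of Chern--Levine--Nirenberg type \cite{CLN}. The rate $\ln|\ln\delta|/|\ln\delta|$ is familiar from bounds on the local entropy of analytic maps at scale $\delta$ \cite{Yo,BLY,BN}; we do not use those bounds.

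Section \ref{s2} contains the assumptions and Section \ref{s3} the results. In Section \ref{s4} we derive the recurrence, and in Section \ref{s5} we solve it. Section \ref{s6} deals with the entropy. The appendix extends the estimates to complex times.

\section{Preliminary constructions and notation}\label{s2}
Throughout, $G$, $f^\pm$ and $g$ are of class $C^r$, $r>1$, with bounded and uniformly continuous derivatives, and $0$ is a regular value of $G$. We extend $f^\pm$ slightly beyond $\Om^0$ and put $\alpha=\min\{r-1,1\}$. The letters $C,c$ denote positive constants independent of $\ep$ and of all times, and $A\asymp B$ means $cB\le A\le CB$. The standing assumptions are those of \cite{CFP1}.
\begin{description}
\item[F0] $0\in\Om^0$, $f^\pm(0)=0$, and $f^\pm_x(0)$ has eigenvalues $\la_s^\pm<0<\la_u^\pm$, with unit eigenvectors $v_s^\pm,v_u^\pm$.
\item[F1] $\pm\nabla G(0)\cdot v_s^\pm>0$ and $\pm\nabla G(0)\cdot v_u^\pm>0$.
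\item[F2] The union of the half-lines spanned by $v_u^+$ and $v_u^-$ separates $v_s^+$ from $v_s^-$.
\item[K] For $\ep=0$ there is a solution $\ga$ homoclinic to $0$, with $\ga(t)\in\Om^\pm$ for $\pm t>0$ and $\nabla G(\ga(0))\cdot f^\pm(\ga(0))>0$.
\item[G] $g(t,0,\ep)=0$.
\end{description}
Put $\Gamma=\ga(\R)\cup\{0\}$. By the classical asymptotics at a saddle, $\|\ga(t)\|\asymp e^{\la_s^+t}$ for $t\ge0$, and the direction of $\ga(t)$ tends to $v_s^+$ as $t\to+\infty$. The same holds for $t\le0$ with $\la_u^-$ and $v_u^-$.

By {\bf F1} and {\bf F2}, one of the unit vectors tangent to $\Om^0$ at $0$ can be written as
$$\xi=\xi_s^++\xi_u^+=\xi_s^-+\xi_u^-,$$
where $\xi_s^+,\xi_u^+,\xi_s^-,\xi_u^-$ are positive multiples of $v_s^+,-v_u^+,-v_s^-,v_u^-$. Let $L^1$ be a short arc of $\Om^0$ leaving $0$ in the direction $\xi$, parametrized by arclength as $Q(R)$, $R>0$. Let $L^0$ be a short arc of $\Om^0$ around $\ga(0)$. We have
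$$\nabla G(0)\cdot f_x^\pm(0)\xi=(\la_u^\pm-\la_s^\pm)\nabla G(0)\cdot\xi_u^\pm<0 .$$
Hence, for small $\ep$, solutions cross $L^1$ transversely into $\Om^-$, and they cross the opposite arc and $L^0$ transversely into $\Om^+$. Also $\|\dot x\|\le C\|x\|$. So near $\Gamma$ solutions are unique and depend continuously on the data.

Let $\nn$ be a unit tangent to $L^0$ at $\ga(0)$. Let $w^\pm(t)$, $\pm t\ge0$, solve $\dot w=f_x^\pm(\ga(t))w$ with $w^\pm(0)=\nn$. We orient $\nn$ so that $w^+$ has limit direction $\xi_u^+$. Then $w^-$ has limit direction $\xi_s^-$. Indeed, $\dot\ga\wedge w^+$ and $\dot\ga\wedge w^-$ have the same constant sign by {\bf K}, and $-\xi_s^+\wedge\xi_u^+=\xi_u^+\wedge\xi$ has the sign of $\xi_u^-\wedge\xi_s^-=\xi_u^-\wedge\xi$. This covers both Scenarios 1 and 2 of \cite{CFP1}.

The Melnikov function is $\MM=\MM^++\MM^-$, where
$$\MM^\pm(t)=\int_{\pm u\ge0}\frac{\dot\ga(u)\wedge g(t+u,\ga(u),0)}{\dot\ga(u)\wedge w^\pm(u)}\,du .$$
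By Liouville's formula it is the function used in \cite{CFP1}, up to an overall sign. Both $\MM$ and $\MM'$ are bounded and uniformly continuous.

Let $\ell$ be arclength on $L^0$, measured from $\ga(0)$ in the direction $\nn$. We use the following standard facts on the stable and unstable leaves; see \cite[\S\S 2, 4]{CFP1} and \cite{CFP0}. There is a $C^1$ function $\ell_s(t)$ such that the solution $p$ leaving the point $\ell_s(t)$ at time $t$ stays in $\Om^+$ and satisfies
\begin{equation}\label{stable}
\|p(u)-\ga(u-t)\|\le C\ep,\qquad \|p(u)\|\le Ce^{-c(u-t)}\qquad(u\ge t).
\end{equation}
The direction of $p(u)$ tends to $v_s^+$ as $u-t\to\infty$ and $\ep\to0$. A function $\ell_u(t)$ plays the same role in backward time. Moreover $\ell_s=-\ep\MM^++O(\ep\bar\omega)$ and $\ell_u=\ep\MM^-+O(\ep\bar\omega)$. Here $\ep\le\bar\omega(\ep)\to0$, and $\bar\omega=O(\ep)$ if $r\ge2$. Thus
\begin{equation}\label{Meps}
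\MM_\ep:=(\ell_u-\ell_s)/\ep=\MM+O(\bar\omega(\ep)).
\end{equation}

\section{Statement of the main results}\label{s3}
The relevant constants are
\begin{equation}\label{const}
\begin{gathered}
\kappa=\Big(\frac1{\la_u^-}+\frac1{|\la_s^+|}\Big)^{-1},\qquad a=\kappa\Big(1+\frac{\la_u^+}{|\la_s^+|}\Big),\qquad b=\kappa\Big(1+\frac{|\la_s^-|}{\la_u^-}\Big),\\
\Sb=\frac1{\min\{a,b\}},\qquad \underline\sigma=\frac{\kappa}{\max\{a,b\}},\qquad \Th=\Sb\,|\ln\ep| .
\end{gathered}
\end{equation}
In the notation of \cite{CFP1}, $a=1/\Sigma^{\rm fwd}$ and $b=1/\Sigma^{\rm bwd}$. For \eqref{S} we have $a=\la_u$ and $b=|\la_s|$.

Let $\UU$ be the closed $\delta$-neighborhood of $\Gamma$, where $\delta>0$ is any sufficiently small number, fixed independently of $\ep$. Let $\KK$ be the set of solutions $x:\R\to\UU$. A \emph{crossing time} of $x$ is a time at which $x\in L^0$, and a \emph{gap} is the difference of two consecutive crossing times.

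A \emph{window of level} $\bar c>0$ is a compact interval at whose endpoints $\MM$ has opposite signs and modulus at least $\bar c$. It is \emph{regular} if $|\MM'|\ge\bar c$ on it. We consider families of windows $(I_j)_{j\in J}$ with $J=\Z$ or $J=\Z^+=\{1,2,\dots\}$. In the second case we also fix an arbitrary $\tau\in\R$ and set $I_0=\{\tau\}$, $\ee_0=1$. Let
$$\Delta=\inf_j\,(\min I_{j+1}-\max I_j).$$
Take a solution with values in $\UU$, defined on $\R$ if $J=\Z$ and on $[\tau,\infty[$ if $J=\Z^+$. It \emph{follows} $\ee\in\{0,1\}^J$ if it has one crossing time $t_j\in I_j$ for each $j$ with $\ee_j=1$, and no others. Patterns in the past are obtained by reversing time.

\begin{theorem}\label{main}
For each $\bar c>0$ there are $C_0,C,\ep_0>0$ with the following property. Let $0<\ep\le\ep_0$, and let $(I_j)$ be windows of level $\bar c$ with
\begin{equation}\label{gap}
\Delta\ge\Th+C_0 .
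\end{equation}
\begin{description}
\item[a)] Every $\ee\in\{0,1\}^J$ is followed by some solution. Any such solution satisfies
\begin{gather}
\Big\|x(t)-\sum_{\ee_j=1}\ga(t-t_j)\Big\|\le C\big(\ep+e^{-\kappa\Delta}\big)\quad\text{on its domain},\label{shadow}\\
|\MM(t_j)|\le C\big(\bar\omega(\ep)+\ep^{-1}e^{-\Delta/\Sb}\big)\quad\text{for } j\in J,\ \ee_j=1.\label{phase}
\end{gather}
\item[b)] If the windows are regular, this solution $x^\ee$ is unique, and $\ee\mapsto x^\ee(\tau)$ is a homeomorphism onto a Cantor set $\aleph$ (for $J=\Z$ take any $\tau$). If moreover $g$ is $1$-periodic in $t$, $J=\Z$ and $I_j=I_0+jN$ with $N$ an integer, then the time-$N$ map on $\aleph$ is conjugate to the Bernoulli shift.
\item[c)] Let $J=\Z^+$ and $u_*>0$. Let the windows be regular, with $\min I_1-\tau\ge\Th+C_0+u_*$. For $|u|\le u_*$, let $\mathcal W^\ee(u)$ be the position at time $\tau$ of the solution which follows $\ee$ with $I_0=\{\tau-u\}$. Then, for small $\ep$, $\mathcal W^\ee$ is $C^1$ on $[-u_*,0]$ and on $[0,u_*]$. On both intervals it tends to $\ga$ in $C^1$ as $\ep\to0$, uniformly in $\ee$, $\tau$ and the windows.
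\end{description}
\end{theorem}

The curve in {\bf c)} is the conjectured manifold of initial conditions. It meets a short transversal to $\Gamma$ at $\ga(u)$, $0<|u|<u_*$, in exactly one point. The next result shows that \eqref{gap} is optimal up to the additive constant.

\begin{theorem}\label{sharp}
There is $C_1$ such that the following hold for small $\ep$.
\begin{description}
\item[a)] Suppose that the gaps preceding and following a given gap of a solution in $\UU$ are at least $\Th$, or infinite. Then the given gap is at least $\Th-C_1$.
\item[b)] If $a\ne b$, every gap of every $x\in\KK$ is at least $\Th-C_1$.
\end{description}
\end{theorem}

Apply {\bf a)} to the sequence whose only $1$'s in $J$ are $\ee_j$ and $\ee_{j+1}$. If it is followed by a solution, then $\max I_{j+1}-\min I_j\ge\Th-C_1$. (For $J=\Z^+$ take $j$ with $\min I_j\ge\tau+\Th$.)

We now turn to the estimates called $\mathbf C^+_{\ee}$ in \cite[Theorem 3.5]{CFP1}.

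\begin{cor}\label{cor}
Fix $\bar c,K>0$. Let $J=\Z^+$, let $I_j\ni T_{2j}$ be windows of level $\bar c$, and set $T_0=\tau$. Suppose that, for $j\ge0$,
\begin{equation}\label{gap2}
T_{2j+1}-\max I_j\ge\frac{|\ln\ep|}{|\la_s^+|}-K,\qquad \min I_{j+1}-T_{2j+1}\ge\frac{|\ln\ep|}{\la_u^-}-K .
\end{equation}
There is $c^*$ such that, for small $\ep$, each $\ee$ admits a solution and numbers $\alpha_j\in I_j-T_{2j}$ with
$$\|x(t)-\ee_j\ga(t-T_{2j}-\alpha_j)\|\le c^*\ep\quad\text{on }[T_{2j-1},T_{2j+1}],\ j\ge1,$$
and $\|x(t)-\ga(t-\tau)\|\le c^*\ep$ on $[\tau,T_1]$.

Conversely, suppose that this conclusion holds for all $\ee$, with windows of bounded length $I_j\subset\,]T_{2j-1},T_{2j+1}[$. Then \eqref{gap2} holds for $j\ge1$, with some $K$ independent of $\ep$.
\end{cor}

\begin{remark}
In \cite[Theorems 3.5 and 3.7]{CFP1} both left-hand sides of \eqref{gap2} are at least $3\Th/\underline\sigma\ge3|\ln\ep|/\kappa$. In particular $\Delta\ge2\Th$, so \eqref{phase} gives $\MM(t_j)=O(\bar\omega)$, and with it the bounds on $\alpha_j$ stated there.

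If $\MM(T_{2j})=0$ and $\inf_j|\MM'(T_{2j})|>0$, intervals of a fixed small length around the $T_{2j}$ are regular windows. A solution starting on $L^0$ which satisfies $\mathbf C^+_\ee$ with $\alpha_j=O(\ep)$ follows $\ee$. So Theorem \ref{main}\,{\bf b)} proves the conjecture in \cite[Remark 3.9]{CFP1}.
\end{remark}

Let $\mathcal N(T,\delta')$ be the largest number of elements of $\KK$ at mutual uniform distance at least $\delta'$ on $[0,T]$, and put
$$h(\ep)=\lim_{\delta'\to0}\limsup_{T\to\infty}T^{-1}\ln\mathcal N(T,\delta').$$
For $1$-periodic $g$ this is the topological entropy of the time-one map on $\{x(0)\mid x\in\KK\}$. We use two more hypotheses.
\begin{description}
\item[P] $g$ is $1$-periodic in $t$, and $\MM$ changes sign.
\item[A] $G$ and $f^\pm$ are real analytic, up to and across $\Om^0$. The maps $g(\cdot,\cdot,\ep)$ extend holomorphically, with a common bound, to a fixed complex neighborhood of $\R\times\Gamma$.
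\end{description}

\begin{theorem}\label{entropy}\
\begin{description}
\item[a)] If every interval of some fixed length contains a window of some fixed level, then $\Th h(\ep)\ge\ln\Th-\ln\ln\Th-C$ for small $\ep$.
\item[b)] Assume {\bf P} and {\bf A}. Let $Z_-$ be the number of zeros of odd order of $\MM$ in $[0,1[$, and let $Z_+$ be the number of all its zeros there, with multiplicity. Then, as $\ep\to0$,
$$\ln Z_--o(1)\le \Th h(\ep)-\ln\Th+\ln\ln\Th\le\ln Z_++o(1).$$
\end{description}
\end{theorem}

For simple zeros $Z_-=Z_+$, and we get the formula in the abstract. For multiple zeros we do not identify the constant term. As an example, $\ddot q=q-q^2+\ep q\cos2\pi t$ has $\Th=|\ln\ep|$ and $Z_\pm=2$, since $\MM$ is a non-zero multiple of $\sin2\pi t$. Analyticity cannot be replaced by smoothness.

\begin{proposition}\label{smooth}
Let $G$ and $f^\pm$ be $C^\infty$, and let $\psi(\ep)\to0$ as $\ep\to0$. There is a $C^\infty$ perturbation satisfying {\bf G} and {\bf P} with $h(\ep)\ge\psi(\ep)$ for all small $\ep$. For each integer $r\ge2$ there is a $C^r$ one with $\liminf_{\ep\to0}h(\ep)>0$.
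\end{proposition}

\section{Construction of the Poincar\'e map}\label{s4}
In this section $o(1)$ refers to the limit in which $\ep\to0$ and the flight time tends to infinity, uniformly in the initial time. We first work in $\Om^+$. We drop the superscript $+$ from vectors, and write $F=f^++\ep g$, $\la=\la_u^+$, $\mu=|\la_s^+|$. Let $\Pi_s,\Pi_u$ be the spectral projections of $f_x^+(0)$.

\begin{lemma}\label{linear}
There are functions $\la_\ep=\la+O(\ep)$ and $\mu_\ep=\mu+O(\ep)$ of time with the following property. For $u_0\le u_1$ put $U(u_0,u_1)=\exp\int_{u_0}^{u_1}\la_\ep$, $S(u_0,u_1)=\exp\int_{u_0}^{u_1}\mu_\ep$ and $\vartheta=1/(US)$. Let $B$ be a real or complex matrix function with $\beta=\int_{u_0}^{u_1}\|B\|\le1$. Then the evolution operator of $\dot y=(F_x(u,0)+B(u))y$ satisfies
$$\Phi(u_1,u_0)=U\,[\Pi_u+\vartheta\Pi_s+O(\ep+\beta)],\qquad \Phi(u_0,u_1)=S\,[\Pi_s+\vartheta\Pi_u+O(\ep+\beta)].$$
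\end{lemma}
\begin{proof}
By the roughness of exponential dichotomies \cite{Co}, the system with $B=0$ has two invariant line fields, $O(\ep)$-close to $v_u$ and $v_s$. The $\Pi_u$-component of a solution in the first satisfies a scalar equation with coefficient $\la_\ep=\la+O(\ep)$. The second gives $-\mu_\ep$ in the same way. This proves the claim for $B=0$. For general $B$, divide the variation of constants formula by $U$, respectively $S$, and apply Gronwall's inequality.
\end{proof}

\begin{lemma}\label{half}
There are $d_1,\delta_1,\theta_1>0$ such that the following holds for small $\ep\ge0$. Let $x$ leave the point $\ell_s(t)+d$ of $L^0$ at time $t$. If $-d_1\le d<0$, then $x$ reaches distance $\delta_1$ from $\Gamma$. If $0<d\le d_1$, then $x$ stays in $\Om^+$ until a time $s$ at which it meets $L^1$, at a point $Q(R)$, and
\begin{equation}\label{h0}
\|x(u)-\ga(u-t)\|\le C(\ep+R)\qquad(t\le u\le s).
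\end{equation}
Each $s>t+\theta_1$ occurs for exactly one such $d$. The resulting functions $d=D^+(t,s)$ and $R=R^+(t,s)$ are $C^1$, $D^+=o(R^+)$, and
\begin{gather}
\ln R^+=-\mu(s-t)+O(1+\ep(s-t)),\qquad \ln D^+=-(\la+\mu)(s-t)+O(1+\ep(s-t)),\label{h1}\\
\partial_s\ln R^+=-\mu+o(1),\qquad\partial_t\ln R^+=\mu+o(1),\qquad\partial_s\ln D^+=-(\la+\mu)+o(1),\label{h2}\\
(\partial_t+\partial_s)R^+=O(\ep),\qquad(\partial_t+\partial_s)D^+=o(\ep),\qquad \ell_s'=-\ep(\MM^+)'+o(\ep).\label{h3}
\end{gather}
\end{lemma}
\begin{proof}
Let $p$ be the solution with $d=0$, and put $z=x-p$, $W=\partial x/\partial d$. Take a large $N$, and set $u_0=t+N$, $U(u)=U(u_0,u)$, $S(u)=S(u_0,u)$. The sign $\approx$ means equality up to a relative error which can be made arbitrarily small by taking first $N$ large, then $\ep$ and $|d|$ small. A single value of $N$ is used for the existence statements and for the constants.

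\emph{Step 1: the orbit.} By continuous dependence, $x\in\Om^+$ on $]t,u_0]$ and
$$x(u_0)\approx\ga(N),\qquad z(u_0)/d\approx W(u_0)\approx w(N)\approx-\|w(N)\|v_u .$$
For $u\ge u_0$ each of $x,z,W$ solves a system as in Lemma \ref{linear}, with $\|B\|\le C(\|p\|+\|z\|)^\alpha$. As long as $\|z\|\le1/N$, that lemma and a continuation argument give
\begin{equation}\label{zW}
z(u)/d\approx W(u)\approx-\|w(N)\|\,U(u)\,v_u .
\end{equation}
Indeed \eqref{zW} makes $\|z\|$ grow exponentially, which keeps $\beta\le C(e^{-cN}+N^{-\alpha})$. Meanwhile $p\approx\|p\|v_s$ and $\|p\|\le Ce^{-cN}$.

If $d<0$, then $x$ stays in $\Om^+$ and reaches a point $\approx v_u/N$, which is away from $\Gamma$. If $d>0$, then $G(p+z)$ vanishes before $\|z\|$ reaches $1/N$. Let $s$ be the first such time. The direction of $x(s)$ is close to the cone spanned by $v_s$ and $-v_u$. Hence $x(s)=Q(R)\approx R\xi$, and
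\begin{equation}\label{corner}
z(s)\approx dW(s)\approx R\xi_u .
\end{equation}
Now \eqref{stable} and \eqref{zW} give \eqref{h0}. Since $s-t\to\infty$ as $d,\ep\to0$, Lemma \ref{linear}, applied backwards to $x$, gives
\begin{equation}\label{back}
\ga(N)\approx x(u_0)\approx S(s)R\,\xi_s .
\end{equation}
Thus $R\asymp1/S(s)$ and $d\asymp R/U(s)$. This proves \eqref{h1} and $d=o(R)$.

\emph{Step 2: partial derivatives.} By transversality, $s$ and $R$ are $C^1$ in $(t,d)$. Differentiate $x(s)=Q(R)$ with respect to $\ln d$, denoting the derivative by a prime, and divide by $R$. With errors $o(1)$ in the coefficients,
$$\xi_u+(\la\xi_u-\mu\xi_s)s'=(\xi_u+\xi_s)(\ln R)'.$$
So $s'=-1/(\la+\mu)+o(1)$ and $(\ln R)'=(-\mu+o(1))s'$. Therefore $d\mapsto s$ is a decreasing diffeomorphism onto a half-line, and the $s$-derivatives in \eqref{h2} follow.

Next let $y$ be the derivative of $x$ with respect to $t$ at fixed $s$. It solves the variational equation, $y(s)=\partial_tR^+\,Q'(R)$, and $y(t)+F(t,x(t))$ is a multiple of $W(t)$. Hence $y(u_0)\approx S(s)\,\partial_tR^+\xi_s$. On the other hand, modulo $W(u_0)$, the vector $y(u_0)$ equals a vector $\approx-\dot\ga(N)\approx\mu\ga(N)$. Take the wedge product with $W(u_0)$ and use \eqref{back}. We obtain $\partial_tR^+\approx\mu R$.

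\emph{Step 3: translation of time.} Let $V$ solve the variational equation along $x$ with $V(s)=Q'(R)$. By Lemma \ref{linear}, on $[u_0,s]$ we have $V(u)\approx S(u,s)(\xi_s+\vartheta\xi_u)$, where $0<\vartheta\le1$ and $\vartheta=o(1)$ at $u_0$. Together with \eqref{zW}, this shows that on $[t,s]$ the angle between the lines of $V$ and $W$ is bounded below, and
$$\|W(u)\|\ge ce^{c(u-t)},\qquad\|V(u)\|\ge ce^{c(s-u)}.$$
Moreover, for bounded $v$, the line of $V(t+v)$ tends to that of $\dot\ga(v)$, and $W(t+v)\to w(v)$.

Let $x_k$ be the solution with end times $t+k$, $s+k$, and now put $y(u)=\frac{d}{dk}x_k(u+k)|_{k=0}$. With $\partial=\partial_t+\partial_s$ we have
$$\dot y=F_xy+\ep g_t,\qquad y(t)=\partial(\ell_s+D^+)\,W(t),\qquad y(s)=\partial R^+\,V(s).$$
Variation of constants in the basis $V,W$ yields
$$\partial R^+=\ep\int_t^s\frac{g_t\wedge W}{V\wedge W}\,du=O(\ep),\qquad
\partial(\ell_s+D^+)=-\ep\int_t^s\frac{V\wedge g_t}{V\wedge W}\,du=-\ep(\MM^+)'(t)+o(\ep).$$
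The last step uses that the integrand is bounded by $Ce^{-c(u-t)}$. Integrate the second identity along a translation and let $s-t\to\infty$, so that $D^+\to0$. This gives the formula for $\ell_s'$, and subtracting it gives $\partial D^+=o(\ep)$.
\end{proof}

Reversing time gives a solution in $\Om^-$ from $Q(R^-(s,t'))$ at time $s$ to the point $\ell_u(t')+E^-(s,t')$ of $L^0$ at time $t'$. The same estimates hold with $\la_u^-$, $|\la_s^-|$ in place of $\mu$, $\la$. In particular
\begin{equation}\label{C1}
\MM_\ep'\to\MM'\quad\text{uniformly as }\ep\to0 .
\end{equation}

\begin{proposition}\label{loop}
There is $\theta_0$ such that, for small $\ep\ge0$ and $\theta=t'-t\ge\theta_0$, the two halves fit together in exactly one way. The resulting loop leaves $\ell_s(t)+D(t,t')$ at time $t$ and first returns to $L^0$ at time $t'$, at the point $\ell_u(t')+E(t,t')$. The functions $D,E$ are positive and $C^1$, and
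\begin{gather}
\ln D=-a\theta+O(1+\ep\theta),\qquad\ln E=-b\theta+O(1+\ep\theta),\label{l1}\\
\partial_{t'}\ln D=-a+o(1),\qquad\partial_t\ln E=b+o(1),\qquad|(\partial_t+\partial_{t'})D|+|(\partial_t+\partial_{t'})E|=o(\ep).\label{l2}
\end{gather}
On $[t,t']$ the loop satisfies
\begin{equation}\label{l3}
\|x(u)-\ga(u-t)-\ga(u-t')\|\le C(\ep+e^{-\kappa\theta}).
\end{equation}
\end{proposition}
\begin{proof}
The function $\ln R^+(t,s)-\ln R^-(s,t')$ has $s$-derivative $-(\mu+\la_u^-)+o(1)$, and by \eqref{h1} it changes sign. After enlarging $\theta_1$, it therefore has a unique zero $s(t,t')$, which is $C^1$ and satisfies
$$s-t=\kappa\theta/\mu+O(1+\ep\theta),\qquad\partial_{t'}s=\kappa/\mu+o(1),\qquad(\partial_t+\partial_{t'})s=1+O(\ep/R).$$
Substituting in $D=D^+(t,s)$ gives the claims on $D$, since $\ep D/R=o(\ep)$. Those on $E$ are symmetric.

Next, $\ln R=-\kappa\theta+O(1+\ep\theta)$. Treating $\theta\le1/\ep$ and $\theta>1/\ep$ separately gives $R\le C(\ep+e^{-\kappa\theta})$. By \eqref{h0} at $u=s$, we have $\|\ga(u-t)\|\le C(\ep+R)$ for $u\ge s$. Likewise $\|\ga(u-t')\|\le C(\ep+R)$ for $u\le s$. Now \eqref{l3} follows from \eqref{h0}.
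\end{proof}

We set $D(t,+\infty)=E(-\infty,t')=0$. For $\ep=0$ we write $D_0(\theta)$ and $E_0(\theta)$.

\begin{lemma}\label{code}
Let $\delta$, and then $\ep$, be small. Every non-zero $x\in\KK$ has crossing times, and they determine $x$. Their gaps exceed $\theta_0+2$, and
\begin{equation}\label{rec}
D(t_j,t_{j+1})-E(t_{j-1},t_j)=\ep\MM_\ep(t_j),
\end{equation}
where a missing neighbor of $t_j$ is read as $\pm\infty$. Conversely, a solution of \eqref{rec} whose gaps exceed a constant depending on $\delta$ is the sequence of crossing times of some $x\in\KK$. The same holds for solutions in $\UU$ starting on $L^0$ at $t_0=\tau$, with no equation for $j=0$.
\end{lemma}
\begin{proof}
At a crossing time we have $|d|\le C(\delta+\ep)$, and $d\ge0$ if $\delta<\delta_1$. If $d=0$, there is no later crossing. Otherwise $d=D(t,t')$ for exactly one $t'$, and $t'-t$ is large, by \eqref{l1} and \eqref{l2}. The same applies backwards. Equation \eqref{rec} says that the incoming and outgoing points coincide. The converse follows by concatenation, using \eqref{stable} and \eqref{l3}.

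It remains to consider a non-zero $x\in\KK$ without crossing times. It stays in a ball around $0$ whose radius tends to $0$ with $\delta$ and $\ep$. Since a saddle has no other small bounded solution, $x$ meets $\Om^0$. It then enters $\Om^-$ from the direction $\xi$, or $\Om^+$ from the direction $-\xi$. In either case it lies in a cone $|x_s|\le Cx_u$, in the eigenbasis of the region entered. This cone is forward invariant and misses the half of $\Om^0$ through which the region can be left. In it $x_u$ grows exponentially, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}\label{s5}
\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{l1} and \eqref{l2}, for $\theta\ge\Th+C_0$ and small $\ep$,
\begin{equation}\label{small}
D+E\le C(e^{-\theta/\Sb}+\ep^2),\qquad D+E+|\nabla D|+|\nabla E|\le\bar c\,\ep/10,
\end{equation}
provided $C_0$ is large.

{\bf a)} For $j\in J$ with $\ee_j=1$, let $j^-$ and $j^+$ be the neighboring indices carrying a $1$. On the product of the corresponding windows define
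$$H_j=\MM_\ep(t_j)+\ep^{-1}\big(E(t_{j^-},t_j)-D(t_j,t_{j^+})\big).$$
By \eqref{Meps} and \eqref{small}, $H_j$ has the sign of $\MM(t_j)$ when $t_j$ is an endpoint of $I_j$. Let $\varsigma_j$ be the sign of $\MM(\max I_j)$. Replace each $t_j$ by the point of $I_j$ nearest to $t_j-\varsigma_jH_j$. This is a continuous self-map of a compact convex set in the product topology, so it has a fixed point by the Schauder--Tychonoff theorem. No coordinate of the fixed point is an endpoint, and hence all $H_j$ vanish there. Lemma \ref{code} gives the solution; for $J=\Z$ and $\ee=0$ we take $x=0$.

Estimate \eqref{shadow} follows from \eqref{stable} and \eqref{l3}, because the remaining terms of the sum add up to $O(e^{-\kappa\Delta})$. Estimate \eqref{phase} follows from \eqref{rec}, \eqref{Meps} and \eqref{small}.

{\bf b)} Regular windows have bounded length. Hence the difference $(y_j)$ of two solutions of $H=0$ is bounded. By the mean value theorem, \eqref{C1} and \eqref{small},
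\begin{equation}\label{tri}
A_jy_{j^-}+B_jy_j+A_j'y_{j^+}=0,\qquad|B_j|\ge\bar c/2,\quad|A_j|+|A_j'|\le\bar c/4 .
\end{equation}
Thus $\sup|y_j|\le\frac12\sup|y_j|$, and $y=0$.

If $\ee^k\to\ee$, every locally uniform limit of a subsequence of $x^{\ee^k}$ follows $\ee$, because crossings are transverse. By uniqueness, $\ee\mapsto x^\ee(\tau)$ is continuous. It is injective, and therefore a homeomorphism onto its image. In the periodic case, uniqueness shows that $x^\ee(\cdot+N)$ is the solution attached to the shifted sequence.

{\bf c)} For two starting times $\tau',\tau''$, \eqref{tri} holds with $y_0=\tau'-\tau''$, and gives $|y_j|\le|y_0|$. As $\tau''\to\tau'$, each coefficient converges. The limit system has just one bounded solution with $y_0=1$, so the difference quotients converge to it. The same argument shows that this solution is continuous in $\tau'$.

So the starting point has coordinate $\ell_s(\tau')+D(\tau',t_{0^+}(\tau'))$, which is $C^1$ in $\tau'$. By \eqref{h3} and \eqref{small}, both this coordinate and its derivative are $O(\ep)$. The claim follows from $C^1$ dependence on the data over bounded time intervals, in $\Om^+$ for $u\ge0$ and in $\Om^-$ for $u\le0$.
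\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In {\bf a)}, the equations \eqref{rec} at the two ends of the gap $\theta$ give $D\le C\ep$ and $E\le C\ep$. By \eqref{l1}, $(\min\{a,b\}+C\ep)\theta\ge|\ln\ep|-C$, which is the claim.

In {\bf b)}, let for instance $a<b$. For small $\delta$ all gaps are so large that $E\le D/2$. Taking suprema in \eqref{rec} gives $\sup_jD(t_j,t_{j+1})\le C\ep$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{gap2}, $\Delta\ge|\ln\ep|/\kappa-2K$. This implies \eqref{gap} for small $\ep$, since $\kappa<\min\{a,b\}$. The right-hand side of \eqref{shadow} is then $O(\ep)$. On $[T_{2j-1},T_{2j+1}]$, or on $[\tau,T_1]$ if $j=0$, the terms with index other than $j$ also add up to $O(\ep)$. So we may take $\alpha_j=t_j-T_{2j}$.

Conversely, take $(\ee_j,\ee_{j+1})=(1,0)$ and compare the two estimates at $T_{2j+1}$. We get $\|\ga(T_{2j+1}-T_{2j}-\alpha_j)\|\le2c^*\ep$, which gives the first inequality in \eqref{gap2}. The choice $(0,1)$ gives the second.
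\end{proof}

\section{Topological entropy}\label{s6}
\subsection{Lower bounds}
Suppose that $(I_k)_{k\in\Z}$ are windows of a fixed level, at mutual distance at least $c$, and that $|t-k/Z|\le C$ on $I_k$ for some $Z>0$. In Theorem \ref{entropy}\,{\bf a)} such windows exist for some $Z$, and in {\bf b)} they exist for $Z=Z_-$.

By Theorem \ref{main}, every set of indices with mutual distances at least $N=\lceil Z\Th+C'\rceil$ is realized by a solution, for a suitable $C'$. Two solutions are separated by a fixed amount when one crosses in $I_k$ and the other does not. The number of these sets in $\{1,\dots,n\}$ grows like $e^{\varsigma n}$, where $e^{\varsigma N}-e^{\varsigma(N-1)}=1$. This equation gives $\varsigma N=\ln N-\ln\ln N+o(1)$. Since $h(\ep)\ge Z\varsigma$, both lower bounds follow.

\begin{proof}[Proof of Proposition \ref{smooth}]
We insert small fast oscillations, a device due to Misiurewicz \cite{Mi}. Use flow-box coordinates $(u,\ell)$ for $f^+$, where $u$ is the time elapsed since leaving the point $\ell$ of $L^0$. Let $\chi\in C_c^\infty(0,1)$ have integral $1$, and let $\phi$ be $1$-periodic. Put $g=\chi(u)\phi(t-u)\,\partial_\ell$ for small $|\ell|$, and cut it off smoothly in $\ell$. A solution leaving $L^0$ at time $t$ is then displaced by exactly $\ep\phi(t)$. Hence $\MM_\ep=\MM=\phi$, $D=D_0$ and $E=E_0$.

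Suppose that $\phi$ has $n$ disjoint windows of level $\bar c\le1$ in $]0,1[$. The proof of Theorem \ref{main}\,{\bf a)} applies to their integer translates at distance $\Th+\Sb\ln(1/\bar c)+C$, with $C$ independent of $\bar c$. Choosing one of the $n$ windows for each loop gives
$$h(\ep)\ge\frac{\ln n}{\Th+\Sb\ln(1/\bar c)+C}.$$
On $[0,1]$ take $\phi=\sum_kn_k^{-m_k}\chi_k(t)\sin(n_k^2t)$. Here the $\chi_k$ are bump functions with disjoint supports, each equal to $1$ on some interval. If $n_k$ grows fast enough, the $k$-th term has $n_k$ disjoint windows of level $n_k^{-m_k}$. Hence $h(\ep)\ge c/m_k$ for small $\ep\ge1/n_k$.

With $m_k=2r+1$ we get $\phi\in C^r$ and $\liminf h>0$. With $m_k=k$ we get $\phi\in C^\infty$, and it suffices to choose $n_k$ so large that $\psi\le c/(k+1)$ on $]0,1/n_k]$.
\end{proof}

\subsection{The recurrence in complex time}
From now on we assume {\bf P} and {\bf A}. Reversing time if necessary, we suppose $a\le b$, so that $\Th=|\ln\ep|/a$. The next lemma is proved in the appendix.

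\begin{lemma}\label{complex}
Let $\rho>0$ be small, $\theta_0$ large and $\ep$ small. Then $\MM_\ep$ extends holomorphically to $|\im t|<4\rho$, and tends to $\MM$ uniformly there. The functions $D,E$ extend holomorphically, without zeros, to $\{|\im t|,|\im t'|<4\rho,\ \re(t'-t)>\theta_0\}$. On this set
\begin{equation}\label{c1}
|\nabla\ln D|+|\nabla\ln E|\le C,\qquad|\partial_{t'}\ln D+a|\le a/2,\qquad|\partial_t\ln E-b|\le b/2,
\end{equation}
and $D(t,\cdot)$ and $E(\cdot,t')$ are injective. If $\theta=t'-t$ has $\re\theta\le2\Th$, then $\ln(D/D_0(\theta))$, $\ln(E/E_0(\theta))$ and their gradients are $O(\ep|\theta|)$.
\end{lemma}

So the complex strings $(t_0,\dots,t_N)$ satisfying \eqref{rec} for $0<j<N$ form a smooth complex surface. Any two consecutive entries are global coordinates on it. We take $\rho<1/10$ so small that the closed disc of radius $2\rho$ around a real zero of $\MM$ contains no other zero.

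\begin{lemma}\label{dicho}
For small $\delta$, one of the following holds:

(i) all gaps of all $x\in\KK$ are at least $c\Th$, for small $\ep$;\qquad (ii) $D_0\equiv E_0$.
\end{lemma}
\begin{proof}
We use a theorem of Ilyashenko \cite{Il}, \cite[\S24]{IY}. Let $\mathcal P$ be a finite composition of Dulac maps of hyperbolic saddles of analytic planar fields, taken between analytic transversals. Then either $\mathcal P$ is the identity near $0$, or $|\mathcal P(d)-d|\ge d^K$ for some $K$ and all small $d>0$.

This applies to the unperturbed return map $\mathcal P=E_0\circ D_0^{-1}$. Indeed, in polar coordinates at $0$ the field $f^+$ has a hyperbolic saddle in the direction $v_s^+$, with eigenvalues $-\mu$ and $\la+\mu$. The arc $L^1$ becomes an analytic transversal to its unstable separatrix. So the passage from $L^0$ to $L^1$ is a Dulac map, and the same is true of the passage back.

If $\mathcal P$ is not the identity, then $|D_0(\theta)-E_0(\theta)|\ge e^{-C\theta}$ for large $\theta$. By Lemma \ref{complex} and \eqref{l1}, $D-D_0$ and $E-E_0$ are $O(\ep)$. So \eqref{rec} gives $D_0(t_{j+1}-t_j)=E_0(t_j-t_{j-1})+O(\ep)$. Take suprema over $j$, and recall that $D_0$ and $E_0$ decrease. The infimum $\theta$ of the gaps then satisfies $|D_0(\theta)-E_0(\theta)|\le C\ep$, and (i) follows.
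\end{proof}

Let $\theta_*=c\Th$ in case (i), and $\theta_*=\theta_0+2$ in case (ii). Two crossings which are far from all the others nearly annihilate the map
$$\Psi_\ep(t,t')=\big(\MM_\ep(t)-D(t,t')/\ep,\ \MM_\ep(t')+E(t,t')/\ep\big).$$

\begin{lemma}\label{pair}
There are $c_1,\rho_1,\nu_0>0$ with the following property, for small $\ep$. Each real $(t,t')$ with $\Th-C_1-1\le t'-t\le3\Th/2$ is the center of a ball in $\mathbb C^2$, of radius in $[\rho_1,\rho]$, such that $\|\Psi_\ep\|\ge c_1$ on its boundary and $\Psi_\ep$ has at most $\nu_0$ zeros inside, with multiplicity.
\end{lemma}
\begin{proof}
Take a sequence of such points, with $\ep\to0$. By Lemma \ref{complex}, \eqref{l1}, \eqref{l2} and Montel's theorem, a subsequence of $\Psi_\ep(t+u,t'+u')$ converges to
$$\big(\MM(\tau+u)-Ae^{-a(u'-u)},\ \MM(\tau'+u')+Be^{-b(u'-u)}\big),\qquad A,B\ge0,\quad\tau,\tau'\in\R.$$
By Rouch\'e's theorem and an argument by contradiction, it is enough to show that the origin is not a non-isolated zero of this map.

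Suppose it is. If $A=0$, nearby zeros have $u=0$, and then $\MM(\tau'+u')+Be^{-bu'}\equiv0$. This is false, since $\MM$ changes sign. The case $B=0$ is symmetric. If $A,B>0$, the first equation gives $u'=\varphi(u):=u-a^{-1}\ln(\MM(\tau+u)/A)$. The second then gives the identity
$$\MM(\tau'+\varphi(u))=-B\big(\MM(\tau+u)/A\big)^{b/a}.$$
By analyticity it holds for real $u$ up to the first positive zero of $\MM(\tau+\cdot)$. As $u$ approaches that zero, $\varphi(u)\to+\infty$ and the right-hand side tends to $0$. This is impossible for a non-zero periodic function.
\end{proof}

We reduce $c_1$ so that $|\MM_\ep|\ge c_1$ on the circles of radius $\rho$ around the real zeros of $\MM$, and at the real points at distance at least $\rho/2$ from them. Then we fix $C_2>1$ such that
\begin{equation}\label{long}
|D|+|E|\le c_1\ep/4\qquad\text{whenever }\re(t'-t)\ge\Th+C_2-1 .
\end{equation}
From now on constants may depend on $C_2$. A gap is \emph{long} if it exceeds $\Th+C_2$, and \emph{short} otherwise.

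\subsection{Types of strings}
Consider a string $t_0<\dots<t_N$, $N\ge1$, of consecutive crossing times in $[0,T]$ of some $x\in\KK$. The long gaps cut it into \emph{clusters}. A cluster other than the first and the last is a \emph{single} if it has one entry, and a \emph{pair} if it has two. All remaining clusters are \emph{blocks}. To each cluster we attach real \emph{marks} and a complex domain.
\begin{itemize}
\item By \eqref{rec} and \eqref{long}, a single is within $\rho/2$ of a real zero of $\MM$. This zero is its mark, and its domain is the disc of radius $\rho$ around it.
\item The marks of a pair are the points of the grid $\frac{\rho_1}4\Z$ nearest to its entries. Its domain is the ball of Lemma \ref{pair}, which applies by Theorem \ref{sharp}\,{\bf a)}.
\item The marks of a block are the grid points nearest to its first and last entries. Let $X$ be the compact convex set of real vectors of the same size, with gaps in $[\theta_*,\Th+C_2]$ and end entries within $\rho_1/4$ of the marks. The domain is the complex Euclidean $\rho$-neighborhood of $X$.
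\end{itemize}
The \emph{type} of the string is the list of the sizes and marks of its clusters. Let $\mathcal V$ be the surface of complex solutions of \eqref{rec} in the product of the domains. Real strings of this type are at distance at least $\rho_1/2$ from the boundary of the product. The \emph{length} $T_B$ of a cluster is the distance between its extreme marks.

Below we also let blocks range over the $2\rho$-neighborhood of $X$. Every entry next to a long gap is then within $3\rho$ of its mark, so \eqref{long} applies to all long gaps. Consequently \emph{a single or pair which satisfies its equations never lies on the boundary of its domain}.

\begin{lemma}\label{block}
Let $(t_m,\dots,t_n)$ be a cluster with $k=n-m\ge1$ gaps, preceded by a long gap. Then
$$k\Th-Ck^2\le T_B\le k\Th+Ck,\qquad k\le Ce^{CT_B/\Th},$$
and $T_B\ge2\Th-C$ if $k\ge2$. On tangent vectors to the complex solutions,
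\begin{equation}\label{growth}
\sum_{j=m}^n|dt_j|^2\le Ce^{CT_B/\Th}\big(|dt_{m-1}|^2+|dt_m|^2\big).
\end{equation}
For any final segment $(t_i,\dots,t_n)$, $i<n$, of any cluster, the corresponding sum is at most $C_\ep Te^{CT_B/\Th}(|dt_i|^2+|dt_{i+1}|^2)$, with $C_\ep$ independent of $T\ge1$.
\end{lemma}
\begin{proof}
Write $\theta_j=t_{j+1}-t_j$, and $D_j,E_j$ for the values at $(t_j,t_{j+1})$. For real short gaps $E_j\le CD_j$, because $a\le b$. So \eqref{rec} gives $D_m\le C\ep$ and $D_j\le CD_{j-1}+C\ep$. Therefore the $i$-th gap is at least $\max\{\Th-Ci,1\}$. This proves the bounds on $T_B$. It also gives $T_B\ge c\Th\min\{k,\Th\}$ and $T_B\ge ck$. Separating $k\le\Th^2$ from $k>\Th^2$, we obtain $\ln k\le CT_B/\Th$.

For a complex short gap, $|D_j|\ge c\ep$, and hence $|E_{j-1}|\le C|D_j|$. Differentiating \eqref{rec} and using \eqref{c1}, we get
\begin{equation}\label{step}
|dt_{j+1}|\le C(|dt_j|+|dt_{j-1}|).
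\end{equation}
In case (i) of Lemma \ref{dicho} we have $k\le CT_B/\Th$, and this proves the remaining claims.

In case (ii), put
$$\delta_j=|D_0(\theta_j)|,\qquad \eta_j=\sqrt{\ep/\delta_j},\qquad y_j=D_0'(\theta_j)\,d\theta_j,\qquad M_j=\max_{m\le i\le j}|dt_i| .$$
By Lemma \ref{complex}, \eqref{rec} says that $D_0(\theta_j)-D_0(\theta_{j-1})$ is a function which is $O(\ep)$ together with its gradient. With \eqref{step}, this gives, for $m<j<n$,
$$|\delta_j-\delta_{j-1}|\le C\ep,\qquad|y_j|\le|y_{j-1}|+C\ep M_j,\qquad M_{j+1}\le M_j+C|y_j|/\delta_j .$$
Since $\eta_j\le C$, the quantity $Y_j=M_{j+1}+|y_j|/\sqrt{\ep\delta_j}$ satisfies $Y_j\le(1+C\eta_j)Y_{j-1}$. Moreover
$$\eta_j\le Ce^{-a(\Th-\re\theta_j)/2}\le C\re\theta_j/\Th .$$
Hence $M_n\le Ce^{CT_B/\Th}Y_m$. Finally $Y_m\le CM_{m+1}$, because $\delta_m\le C\ep$ after a long gap. Together with \eqref{step} for $j=m$ and the bound on $k$, this proves \eqref{growth}. For a general segment we use instead $Y_i\le C_\ep(|dt_i|+|dt_{i+1}|)$ and $k\le T$.
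\end{proof}

\subsection{The volume of a type}
Put $\beta=\Th^{-3/2}$. We give a single the weight equal to the order of its zero of $\MM$. A pair has weight $C$, and a block has weight $C\beta^{-1}e^{CT_B/\Th}$. It is essential that no constant is lost on singles.

\begin{proposition}\label{volume}
For a suitable $C$, the $4$-dimensional volume of $\mathcal V$ is at most $C_\ep T^Ce^{\beta T}$ times the product of the weights of its clusters.
\end{proposition}
\begin{proof}
Let $\omega_j$ be the area form of the variable $t_j$. By Wirtinger's formula the volume is $\sum_{i<j}\int_{\mathcal V}\omega_i\wedge\omega_j$. Each variable ranges over a set of area $O(T)$, and $N\le T$. So it suffices to fix $i$ and the value of $t_i$, and to bound $\int\omega_j$, $j>i$, over the resulting curve. The entries before $t_i$ are determined by the later ones, and we discard them.

\emph{Step 1: a sequence of curves.} Call block $0$ the part of the cluster of $t_i$ from $t_i$ on. Let $X_0$ be the projection of its set $X$, or of its center if the cluster is a single or a pair. Number the later blocks $1,2,\dots$, with convex sets $X_1,X_2,\dots$ Put $r_l=\rho(1+2^{-l})$. Let $\CC_q$ be the set of solutions, from the fixed $t_i$ to the end of block $q$, such that
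\begin{itemize}
\item the singles and pairs between these blocks lie in their domains;
\item for each $l\le q$, block $l$ is at distance less than $r_{q-l}$ from $X_l$.
\end{itemize}
Unless $t_i$ is its last entry, $\CC_q$ is a Riemann surface with global coordinate $t_{i+1}$. Truncation maps $\CC_{q+1}$, and also our slice of $\mathcal V$, injectively into $\CC_q$. Let $\omega^{(l)}$ be the sum of the $\omega_j$ over block $l$, and put
$$A_q=\int_{\CC_q}\sum_{l\le q}8^{q-l}\omega^{(l)} .$$

The squared distance from a convex set has a $2$-Lipschitz gradient in every dimension. Composing it with a cutoff and mollifying, we get smooth functions $0\le\chi_l\le1$ of block $l$ with the following properties. The function $\chi_l$ equals $1$ within distance $r_{q-l+1}$ of $X_l$, and has compact support within distance $r_{q-l}$. Its gradient is $O(2^{q-l})$ and its Hessian is $O(4^{q-l})$.

The product $\chi=\prod_{l\le q}\chi_l$ equals $1$ on the image of $\CC_{q+1}$. It has compact support on $\CC_q$, since singles and pairs stay off their boundaries. On a vector with block components $v_l$, its Hessian is at most $C(\sum2^{q-l}\|v_l\|)^2\le C\sum8^{q-l}\|v_l\|^2$. The coordinates are harmonic on $\CC_q$. So the Laplacian of $\chi$ on $\CC_q$, regarded as a measure $\mathcal L\chi$, satisfies
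\begin{equation}\label{lap}
\int_{\CC_q}|\mathcal L\chi|\le CA_q .
\end{equation}

\emph{Step 2: from one block to the next.} Let $t_n$ be the last entry of block $q$, with $n>i$, and let $t_m$ be the first entry of block $q+1$. Let $T'$ be the distance between their marks. Let $\nu$ be the product of the orders of the singles between them and of a factor $\nu_0$ for each pair between them. We claim that, if $n<j\le m$ and $t_j$ is the first entry of a cluster, then
\begin{equation}\label{run}
\int_{\CC_{q+1}}\omega_j\le C\nu T'A_q .
\end{equation}

Fix $t_n=v$ and $t_j=w$ in the discs of radius $3\rho$ around their marks. Consider the equations with indices strictly between $n$ and $j$, on the product of the domains of the intermediate clusters. Multiply the terms coming from long gaps by a parameter in $[0,1]$. By \eqref{long}, no solution reaches the boundary during this homotopy. So the number of solutions, with multiplicity, is that of the decoupled system, and is at most $\nu$. The product over these solutions
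$$P(v,\zeta,w)=\prod\big(\zeta-D(v,t_{n+1})\big)$$
is holomorphic, because the solutions form a finite branched covering of the set of $(v,w)$. (If $j=n+1$ there is one factor, with $t_{n+1}=w$.) We show that, for bounded $\zeta$,
\begin{equation}\label{log}
\int\big|\ln|P(v,\zeta,w)|\big|\,dw\le C\nu T',
\end{equation}
where $dw$ is area.

The positive part of $\ln|P|$ is at most $C\nu$. For the negative part, fix $v$ and let $w$ vary. The solutions form a smooth curve, on which $\zeta'=D(v,t_{n+1})$ is an injective coordinate. By \eqref{rec}, \eqref{c1} and \eqref{l1}, passing a gap $\theta$ multiplies differentials by at most $C/|D|\le e^{C\re\theta}$. Hence $|dw/d\zeta'|\le K:=e^{CT'}$. For almost every $w$ the solutions are simple, so the area formula gives
$$\int\#\{\text{solutions with }|\zeta'-\zeta|<\varrho\}\,dw\le\min\{\pi K^2\varrho^2,\,C\nu\}.$$
Integrating against $d\varrho/\varrho$ over $]0,1]$ bounds the negative part by $\pi/2+C\nu\ln K$. This proves \eqref{log}.

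On $\CC_q$ consider the holomorphic functions
$$P_w=P\big(t_n,\ E(t_{n-1},t_n)+\ep\MM_\ep(t_n),\ w\big).$$
By \eqref{log}, for almost every $w$ the function $P_w$ vanishes identically on no component of $\CC_q$. By equation \eqref{rec} at $n$, the points of $\CC_{q+1}$ with $t_j=w$ are sent injectively to zeros of $P_w$ at which $\chi=1$. Green's formula bounds their number by $\frac1{2\pi}\int_{\CC_q}\ln|P_w|\,\mathcal L\chi$. Integrating in $w$ and using \eqref{log} and \eqref{lap}, we obtain \eqref{run}.

\emph{Step 3: induction.} The second entry of a pair is controlled by the two preceding entries through \eqref{step}, at the cost of a factor $C$. Also $\int_{\CC_{q+1}}\omega_n\le A_q$. Hence \eqref{run} holds for all $n\le j\le m$, with $\nu$ replaced by the product $\bar\nu$ of the weights of the intermediate clusters. By \eqref{growth}, with $T_B$ the length of block $q+1$,
$$A_{q+1}\le8A_q+Ce^{CT_B/\Th}\int_{\CC_{q+1}}(\omega_{m-1}+\omega_m)\le Ce^{CT_B/\Th}\,\bar\nu\,T'A_q .$$
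Now $T'\le\beta^{-1}e^{\beta T'}$, and the numbers $T'$ add up to at most $T+1$.

It remains to start the induction. If block $0$ has at least two entries, the last claim of Lemma \ref{block} gives $A_0\le C_\ep T^2e^{CT_B/\Th}$, since $t_{i+1}$ is injective on $\CC_0$. If block $0$ consists of $t_i$ alone, the count of solutions in Step 2 gives directly $\int_{\CC_1}\omega_j\le C\nu$ in place of \eqref{run}. Then Step 3 applies with $A_0$ replaced by $1$. Thus every $\int\omega_j$ obeys the required bound.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{entropy}}
Fix $\eta>0$, and define $h_*$ by $\Th h_*=\ln(Z_+\Th)-\ln\ln\Th+\eta$. Then
$$e^{-h_*\Th}/h_*\to e^{-\eta}/Z_+,\qquad e^{-h_*\Th}=O(\ln\Th/\Th).$$
Given the last mark $\tau$ of a cluster, we sum the quantity $(\text{weight})\cdot e^{-h_*(\tau'-\tau)}$ over all choices of a following cluster which is not the last one. Here $\tau'$ is the last mark of the new cluster. Its first mark is at least $\tau+\Th$.
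\begin{itemize}
\item Singles contribute at most $Z_+e^{-h_*\Th}/(1-e^{-h_*})$, which tends to $e^{-\eta}$.
\item For a pair, the sum over the first mark is at most $Ce^{-h_*\Th}/h_*=O(1)$. The length takes $O(1)$ values, all of them $\Th+O(1)$. So pairs contribute $O(e^{-h_*\Th})=o(1)$.
\item For a block, the sum over the first mark is again $O(1)$. By Lemma \ref{block}, $T_B\ge2\Th-C$, and there are at most $Ce^{Cl}$ choices of size and length with $T_B\le l\Th$. Since $h_*\Th\to\infty$, blocks contribute $O(\beta^{-1}e^{-2h_*\Th})=o(1)$.
\end{itemize}
For small $\ep$ the total is at most $e^{-\eta/2}<1$. So the sum over any number of such clusters is bounded by a convergent geometric series. The two end blocks can be chosen in $O(T^6)$ ways, and each has weight at most $C_\ep e^{h_*T_B}$. By Proposition \ref{volume}, the volumes of all the types add up to at most $C_\ep T^Ce^{(h_*+\beta)T}$.

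We now use Lelong's inequality \cite[\S15]{Ch}. In any dimension, a complex surface which is closed in a ball of radius $\varrho$ and passes through its center has volume at least $\pi^2\varrho^4/2$. Hence, for $\delta''<\rho_1$, a family of strings of one type at mutual distance at least $\delta''$ has at most $C\delta''^{-4}\operatorname{vol}\mathcal V$ members. So a family of strings in $[0,T]$, any two of which have different sizes or are $\delta''$ apart, has at most $C_{\ep,\delta''}T^Ce^{(h_*+\beta)T}$ members. Strings with fewer than two entries only add $O(T/\delta'')$.

Finally, $\KK$ is compact in the locally uniform topology, crossing times vary continuously, and they determine the solution. So for each $\delta'$ there is $\delta''$ with the following property. If each crossing time of either of two solutions in $[-1/\delta'',1/\delta'']$ is within $\delta''$ of a crossing time of the other, then the solutions are at distance less than $\delta'$ on $[0,1]$. By periodicity, solutions which are $\delta'$ apart on $[0,T]$ therefore have strings, in an interval of length $T+O(1/\delta'')$, which differ in size or are $\delta''$ apart.

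Hence $h(\ep)\le h_*+\beta$ for small $\ep$. Since $\beta\Th\to0$ and $\eta$ is arbitrary, the theorem is proved.\qed

\appendix
\section{Proof of Lemma \ref{complex}}
Replace the factor $\ep$ in front of $g(t,x,\ep)$ by an independent complex parameter $\eta$. The usual contraction argument on horizontal half-lines shows that $\ell_s(t,\eta)$ and $\ell_u(t,\eta)$ are holomorphic and $O(\eta)$ for small $|\im t|$ and $|\eta|$. Thus the $\MM_\ep$ are bounded on a strip, and Vitali's theorem gives their convergence.

Fix a real loop with end times $\bar t,\bar t'$ and large $\bar\theta=\bar t'-\bar t$. Denote its data by $\bar s,\bar R,\bar D,\bar E$, and put $\eta=\ep+\zeta/\bar\theta$. Let $x^+$ be the solution of the $+$ system which leaves the complex point $\ell_s(t,\eta)+k\bar D$ of $L^0$ at time $t$. Let $x^-$ be the solution of the $-$ system which reaches $\ell_u(t',\eta)+k'\bar E$ at time $t'$. We claim that $\|x^\pm(s)\|\le C\bar R$ when
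$$|t-\bar t|,\ |t'-\bar t'|,\ |s-\bar s|,\ |\zeta|,\ |k-1|,\ |k'-1|$$
are less than a fixed small number.

To see this, write $x^+=p+z$ as in Lemma \ref{half}, with $N$ large and fixed. Integrate from $t$ to $u_0=\bar t+N$, then along the real axis to $\bar s$, and then to $s$. On the real segment $p$ and $z$ solve systems as in Lemma \ref{linear}. The change from $\ep$ to $\eta$ adds only $O(|\zeta|)$ to $\int\|B\|$. The point $p(\bar s)$ lies on the complex local stable manifold, so its direction is close to the complex line of $v_s$. Therefore
$$\|p(\bar s)\|\le C/S(\bar s)\le C\bar R .$$
The continuation argument used for \eqref{zW} gives $\|z(\bar s)\|\le C\bar DU(\bar s)\le C\bar R$. On the last segment we use $\|\dot x\|\le C\|x\|$. The solution $x^-$ is treated symmetrically, and the claim follows.

The three equations
$$\big(x^+(s)-x^-(s)\big)/\bar R=0,\qquad G(x^+(s))/\bar R=0$$
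thus have left-hand sides which are holomorphic and bounded on a polydisc of fixed size. By \eqref{corner}, as $\bar\theta\to\infty$ and $\ep\to0$, their Jacobian in $(k,k',s)$ at the center tends to a fixed matrix. A vector $(\dot k,\dot k',\dot s)$ in its kernel satisfies, for some $\dot R$,
$$\dot k\,\xi_u^++\dot s\,(\la_u^+\xi_u^++\la_s^+\xi_s^+)=\dot R\,\xi=\dot k'\xi_s^-+\dot s\,(\la_u^-\xi_u^-+\la_s^-\xi_s^-).$$
This forces $\la_s^+\dot s=\dot R=\la_u^-\dot s$. So $\dot s=\dot R=\dot k=\dot k'=0$, and the matrix is invertible.

By Cauchy's estimates and the implicit function theorem, $k$ and $k'$ are holomorphic functions of $(t,t',\zeta)$ on a smaller polydisc of fixed size, with $|k-1|,|k'-1|\le1/2$. For real arguments $k\bar D$ and $k'\bar E$ are the data of the real loop, by continuity and local uniqueness. So the local extensions of $D$ and $E$ agree on overlaps.

Cauchy's estimates bound the first and second derivatives of $\ln k$ and $\ln k'$. Together with \eqref{l2}, this gives \eqref{c1} for small $\rho$. The function $\ln D(t,\cdot)$ has a derivative with negative real part on a convex set, so it is injective. Its imaginary part is $O(\rho)$, so $D(t,\cdot)$ is injective too. The same applies to $E(\cdot,t')$. Finally, if $\bar\theta\le2\Th+1$, the value $\zeta=-\ep\bar\theta$ is admissible and corresponds to $\eta=0$. The bounds on the $\zeta$-derivatives give the comparison with $D_0$ and $E_0$.\qed

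\end{document}
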